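\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\tfh}{\tilde{\mathfrak h}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cD}{\mathcal D}
\newcommand{\dm}{\diamond}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
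\newtheorem{examp}[thm]{Example}

\begin{document}

\title[Weight modules for arbitrary Cartan subalgebras]{Weight modules of $\fsl(\infty)$, $\fo(\infty)$, $\fsp(\infty)$ for arbitrary Cartan subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem of Grantcharov and Penkov for weight modules of $\fsl(\infty)$, $\fo(\infty)$, $\fsp(\infty)$ relative to two different splitting Cartan subalgebras. We then classify up to isomorphism the simple modules which are bounded relative to some Cartan subalgebra, splitting or not. For $\fsl(\infty)$ and $\fsp(\infty)$ the list contains a new family.
\end{abstract}

\maketitle

\section{Introduction}

For a finite-dimensional simple Lie algebra, nothing is lost by fixing a Cartan subalgebra before studying weight modules. For the finitary Lie algebras $\fg=\fsl(\infty)$, $\fo(\infty)$, $\fsp(\infty)$ the choice matters in two ways. Two splitting Cartan subalgebras are in general not conjugate by an inner automorphism, and an outer automorphism usually changes the isomorphism class even of an integrable module. Moreover, there are infinitely many conjugacy classes of nonsplitting Cartan subalgebras \cite{NP}, \cite{DPS}. The theory of weight $\fg$-modules has been built with one splitting Cartan subalgebra kept fixed, see for instance \cite{PS}, \cite{GP}, \cite{C}, \cite{GPS}.

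In that setting, Grantcharov and Penkov \cite{GP} classified the simple bounded weight modules, building on the work of Fernando \cite{Fe} and Mathieu \cite{M}. They ended with a question \cite[\S7.4]{GP}: given two splitting Cartan subalgebras $\fh$ and $\fh'$, when is an $\fh$-weight module isomorphic to an $\fh'$-weight module? In this paper we answer their question, and we extend their classification to all Cartan subalgebras.

The answer requires neither boundedness nor simplicity. Let $\Sigma$ be the set of $\fh$-roots which occur in the root decompositions of elements of $\fh'$. An $\fh$-weight module is an $\fh'$-weight module exactly when all roots in $\Sigma$ act locally nilpotently and each vector is killed by almost all of them. Our first main result, Theorem \ref{thm-main}, gives \emph{a single automorphism of $\fg$ which carries $\fh$ to $\fh'$ and preserves the isomorphism class of every such module}. So weight multiplicities do not depend on the splitting Cartan subalgebra, and the question is reduced to the comparison of two $\fh$-weight modules. For simple bounded modules we carry out this comparison explicitly.

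For $\fsl(\infty)$ and $\fsp(\infty)$ the theorem holds even when the weight spaces are infinite dimensional. For $\fo(\infty)$ it fails in that generality, because of an index with values in $\Z/2\Z$. We show that it does hold when the weight spaces are finite dimensional, as they are in \cite{GP}, and $\fh$, $\fh'$ have the same type, $B$ or $D$. If the types differ, the only common weight modules with finite-dimensional weight spaces are sums of natural and trivial modules.

Our second main result, Theorems \ref{thm-class} and \ref{thm-iso-new}, is the classification of all simple $\fg$-modules which are bounded relative to some toral subalgebra. For $\fo(\infty)$ they are the modules of \cite{GP}. For $\fsl(\infty)$ and $\fsp(\infty)$ there is exactly one further family, whose members are not weight modules for any splitting Cartan subalgebra. The simplest one is the space $\C[x_1,x_2,\dots]\,e^{x_1+x_2+\cdots}$, on which $\fsp(\infty)$ acts by quadratic elements of the Weyl algebra. It is simple, and it is multiplicity free for the operators $(x_1+\dots+x_i)(\partial_i-\partial_{i+1})$.

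Both results come from infinite products of exponentials which converge on the module. Constructions by successive approximation of this kind go back to Mackey \cite{Ma} and, for operator algebras, to Elliott \cite{E}. Our index is an algebraic relative of Kitaev's invariant of Majorana chains \cite{Ki}, and Example \ref{ex-odd} uses his two pairings of a chain. The criterion in Theorem \ref{thm-iso-bdd}(i) for wedge and spinor modules is a familiar algebraic form of the Shale--Stinespring theorem \cite{SS}, cf.\ \cite{KP}, and is included for completeness. Related subgroups of $\Aut\fg$ appear in \cite{IP} as automorphism groups of ind-varieties of flags.

The paper is organized as follows. Section 2 contains notation and the known results that we use. In Section 3 we determine when two splitting Cartan subalgebras are conjugate by an infinite product of prescribed root exponentials. The isomorphism problem is solved in Section 4, and Section 5 makes the solution explicit for bounded modules. Section 6 treats weight modules for arbitrary toral subalgebras, and the simple bounded ones are classified in Section 7.

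\section{Background on $\fsl(\infty)$, $\fo(\infty)$, $\fsp(\infty)$ and their weight modules}

\subsection{Notation}
We work over $\C$, and ``almost all'' means ``all but finitely many''. For operators on a space $M$ we write $T_n\to T$ if each $m\in M$ satisfies $T_nm=Tm$ for almost all $n$. Such limits respect sums and products. If $\varphi$ is an automorphism of an algebra and $M$ is a module, then $M^\varphi$ is the space $M$ with $x$ acting as $\varphi(x)$.

\subsection{The three Lie algebras}
Let $F$ be a space with a possibly degenerate bilinear form such that $(w,v)=\eta(v,w)$. We treat three cases together. In case $\fo$ we take $\eta=1$, and in case $\fsp$ we take $\eta=-1$. In case $\fsl$ we take $\eta=-1$ and fix a grading $F=F^+\oplus F^-$ by isotropic subspaces. In that case all subspaces, and all maps between such spaces, are understood to be graded. In the other two cases every vector counts as homogeneous.

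Let $v\dm w$ be the image of $v\otimes w$ in the quotient of $F\otimes F$ by the relations $w\otimes v=-\eta\,v\otimes w$. In case $\fsl$ we use this symbol only for $v,w$ of opposite degrees. The elements $v\dm w$ span a Lie algebra $\tg(F)$, whose action on $F$ and bracket are
$$(v\dm w)z=(w,z)v-\eta(v,z)w,\qquad [x,v\dm w]=xv\dm w+v\dm xw .$$
In case $\fsl$ we let $\fg(F)$ be the kernel of the trace $v\dm w\mapsto(w,v)$, $v\in F^+$. Otherwise $\fg(F)=\tg(F)$. An injective isometry induces an embedding of Lie algebras, which we denote by the same letter.

Fix a nondegenerate space $E$ of countably infinite dimension, and put $\fg=\fg(E)$, $\tg=\tg(E)$. Then $\fg$ is the simple Lie algebra $\fsl(\infty)$, $\fo(\infty)$ or $\fsp(\infty)$, and we view its elements as operators of finite rank on $E$. The natural module is $V=E$, except in case $\fsl$, where $V=E^+$ and $V_*=E^-$. Let $U=U(\fg)$, and let $G$ be the group generated by the exponentials of nilpotent elements of $\fg$.

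\subsection{Cartan subalgebras and frames}
A subalgebra is \emph{toral} if it is commutative and consists of diagonalizable operators. The \emph{Cartan subalgebras} of $\fg$ are the centralizers of maximal toral subalgebras \cite{DPS}. A Cartan subalgebra is \emph{splitting} if $\fg$ is a weight module over it.

A \emph{frame} is a basis $(v_a)_{a\in I}$ of $E$ with $(v_{-i},v_i)=1$ for $i\geq0$ and $(v_a,v_b)=0$ for $b\neq-a$. Here $I=\Z\setminus\{0\}$ or, in case $\fo$ only, $I=\Z$. In case $\fsl$ we require $v_{\pm i}\in E^\pm$ for $i>0$. Frames of finite-dimensional spaces are defined in the same way. Every nondegenerate space of at most countable dimension has a frame, cf.\ \cite{Ma}.

For $i>0$ put $h_i=v_i\dm v_{-i}$, so that $h_iv_{\pm i}=\pm v_{\pm i}$. Put $\tfh=\spn\{h_i\}$. Then $\fh=\tfh\cap\fg$ is a splitting Cartan subalgebra, and all splitting Cartan subalgebras arise in this way \cite{DPS}. In case $\fo$, the \emph{type} of $\fh$ is $B$ if $0\in I$ and $D$ otherwise. In the other cases there is only one type.

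Let $E_i=\spn\{v_i,v_{-i}\}$, with $E_0=0$ if $0\notin I$. Let $E_{\leq N}=E_0\oplus\dots\oplus E_N$, and let $E_c=\spn\{v_a\mid a\in c\}$ for $c\subset I$. The weight of $v_a$ is $\varepsilon_a$, where $\varepsilon_{-a}=-\varepsilon_a$. The root spaces are $\fg^{\varepsilon_a+\varepsilon_b}=\C\,v_a\dm v_b$, and $\Delta$ is the set of roots. We say that a root kills a vector, or acts locally nilpotently, if its root space does. Objects attached to a second frame $(v'_b)_{b\in I'}$ carry a prime.

\subsection{Generalities}\label{ss-gen}
Let $\ft$ be toral. A \emph{$\ft$-weight module} is a direct sum of joint eigenspaces $M^\lambda$ of $\ft$. We allow $\dim M^\lambda=\infty$. The module is \emph{bounded} if $\sup\dim M^\lambda<\infty$, and \emph{multiplicity free} if $\dim M^\lambda\leq1$ for all $\lambda$.

The Fernando--Kac theorem \cite{Fe}, \cite{K} says that the elements of a finite-dimensional Lie algebra which act locally finitely on a given module form a subalgebra. Hence the elements of $\fg$ acting locally finitely on $M$ form a subalgebra $\fg[M]$. If $M$ is an $\fh$-weight module, then $\fg[M]$ is the sum of $\fh$ and of the root spaces which act locally nilpotently.

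We use the following standard facts without comment. If $x$ is locally ad-nilpotent, the vectors killed by powers of $x$ form a submodule. If $x$ is ad-diagonalizable, its eigenvectors span a submodule. A simple module of countable dimension has only scalar endomorphisms.

\subsection{The Weyl algebra and simple bounded modules}
In cases $\fsl$ and $\fsp$, let $\cD$ be the algebra generated by $E$ with relations $vw-wv=(v,w)$. We write $x_i=v_i$ and $\partial_i=v_{-i}$ for $i>0$. The formula $\omega(v\dm w)=\frac12(vw+wv)$ defines a Lie algebra homomorphism $\omega:\fg\to\cD$ with $[\omega(x),v]=xv$.

For $z,z'\in\C$ write $z\sim z'$ if $z-z'\in\Z$ and either both or neither of $z,z'$ lie in $\Z_{\geq0}$. For each sequence $\mu=(\mu_i)_{i>0}$ there is a unique simple $\cD$-module $Y(\mu)$ containing a vector $x^\mu\ne0$ with $x_i\partial_ix^\mu=\mu_ix^\mu$ for all $i$. It has a basis of joint eigenvectors $x^\nu$, where $\nu_i\sim\mu_i$ for all $i$ and $\nu_i=\mu_i$ for almost all $i$, see \cite{FGM}. The operator $x_i$ is locally nilpotent if $\mu_i\in\Z_{<0}$, and $\partial_i$ is locally nilpotent if $\mu_i\in\Z_{\geq0}$. Otherwise they are injective. We put
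$$I(\mu)=\{a\in I\mid v_ax^\mu=0\}=\{i\mid\mu_i=-1\}\cup\{-i\mid\mu_i=0\}.$$
The $\fg$-module $X(\mu)=Ux^\mu$ is spanned by those $x^\nu$ for which $\sum(\nu_i-\mu_i)$ is zero (case $\fsl$) or even (case $\fsp$).

Next let $L=E_c$. In case $\fsl$ we take for $c$ an infinite subset of $\Z_{>0}$ with infinite complement. In case $\fo$ we let $c$ consist of one element from each pair $\{\pm i\}$, $i>0$. Let $\fp_L\subset\fg$ be the stabilizer of $L$. We denote by $\Lambda(L)$ the simple highest weight module with a line on which $\fp_L$ acts by $\tr|_L$ (case $\fsl$) or by $\frac12\tr|_L$ (case $\fo$). It is a semi-infinite exterior power or a spinor module, and it depends only on $L$. It is integrable and multiplicity free, and its weights form one orbit of the Weyl group.

\begin{thm}[{\cite[Sections 5, 6]{GP}}]\label{thm-GP}
A nontrivial simple bounded $\fh$-weight module is isomorphic to one of the following:
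\begin{itemize}
\item[(i)] $V$ or, in case $\fsl$, a Schur power of $V$ or of $V_*$;
\item[(ii)] $\Lambda(L)$, in cases $\fsl$ and $\fo$;
\item[(iii)] $X(\mu)$, in cases $\fsl$ and $\fsp$.
\end{itemize}
All these modules are simple and bounded. If $X(\mu)$ is nontrivial, then $X(\nu)\simeq X(\mu)$ if and only if $x^\nu$ is one of the basis vectors of $X(\mu)$.
\end{thm}

The modules $S^\infty_AV$ and $S^\infty_AV_*$ of \cite{GP} are included in (iii).

\section{Conjugacy of Cartan subalgebras by infinite products}

\subsection{Root subalgebras}
Let $R\subset\Delta$, and let $\langle R\rangle$ be the monoid generated by $R$. Let $A(R)$ be the span of the matrix units $e_{ab}$ with $\varepsilon_a-\varepsilon_b\in\langle R\rangle$. This is an associative algebra of operators on $E$, stable under taking adjoints $x\mapsto x^*$. Put
$$\fk(R)=A(R)\cap\tg=\tfh\oplus\bigoplus_{\alpha\in\Delta\cap\langle R\rangle}\fg^\alpha .$$
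Every root space in this sum lies in the Lie algebra generated by the $\fg^\beta$, $\beta\in R$. Indeed, if $\alpha=\sum\beta_k$, then some $\beta_k$ has positive scalar product with $\alpha$. So $\alpha-\beta_k\in\Delta\cup\{0\}$, and induction applies. Let $G(R)$ be the group generated by the subgroups $\exp\fg^\beta$, $\beta\in R$.

Call $a,b\in I$ \emph{$R$-equivalent} if $\pm(\varepsilon_a-\varepsilon_b)\in\langle R\rangle$. An $R$-class $c$ is \emph{self-dual} if $c=-c$. For every class $c$, taking the diagonal block $x\mapsto x_c=(x_{ab})_{a,b\in c}$ is an algebra homomorphism on $A(R)$. The common kernel of these homomorphisms consists of nilpotent operators. We set $\tr_cx=\tr x_c$. This function is invariant under $G(R)$ and integral on idempotents, and $\tr_cx^*=\tr_{-c}x$.

\begin{lem}\label{lem-conj}
Let $W\subset E$ be finite dimensional and nondegenerate. Let $\ft_1,\ft_2\subset\fk(R)\cap\tg(W)$ be toral, and let $\ft_2$ be a Cartan subalgebra of $\tg(W)$. Then $g^{-1}\ft_1g\subset\ft_2$ for some $g\in G(R)$ which is the identity on $W^\perp$.
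\end{lem}
\begin{proof}
The isometries in $1+A(R)$ which are the identity on $W^\perp$ form an algebraic group with Lie algebra $\fk(R)\cap\tg(W)$. Its identity component is generated by its unipotent elements and by the maximal torus with Lie algebra $\ft_2$. By conjugacy of maximal tori, we can take for $g$ a product of unipotent elements.

Each of these is $\exp x$ with $x\in\fk(R)$ nilpotent. So it lies in $T\cdot G(S)$ for a finite set $S\subset R$ and a finite-dimensional diagonal torus $T$. The subgroup $G(S)$ is closed and normal in $T\cdot G(S)$, and the quotient is a torus. Hence $\exp x\in G(S)$.
\end{proof}

\begin{lem}\label{lem-split}
Let $p\in A(R)$ be a self-adjoint idempotent with image $W$. If $\tr_cp$ is odd for at most one self-dual class $c$, then $\fk(R)$ contains a Cartan subalgebra of $\tg(W)$.
\end{lem}
\begin{proof}
The algebra $B=pA(R)p\subset\End W$ is $*$-stable, and its quotient by its radical is $\prod_c\End(p_cE_c)$. In characteristic zero, a finite-dimensional algebra with involution has a $*$-stable subalgebra complementary to the radical \cite{T}. Let $\prod_cB_c$ be such a subalgebra, so that $B_c^*=B_{-c}$.

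The unit of $B_c$ has trace $\tr_cp$. Hence its image $W_c$ has dimension $\tr_cp$, we have $B_c=\End W_c$, and $W=\bigoplus W_c$. Also $W_c\perp W_d$ unless $d=-c$. In case $\fsl$ each $W_c$ lies in $V$ or in $V_*$. At most one of the nondegenerate spaces $W_c$ has odd dimension, so $W$ has a frame contained in $\bigcup W_c$. The corresponding Cartan subalgebra lies in $\prod B_c\subset A(R)$.
\end{proof}

\subsection{The index}
Consider a second frame, and suppose that $\fk(R)$ contains almost all $h'_j$. Let $p_N$ be the orthogonal projection onto $E'_{\leq N}$. Its matrix has finitely many nonzero entries, and $p_N=1-\sum_{j>N}(h'_j)^2$. So $p_N\in A(R)$ for large $N$. For a self-dual $R$-class $c$ we define
$$\ind_R(c)=\tr_cp_N-|c\cap\{0\}|\ \in\ \Z/2\Z\qquad(N\gg0).$$
This does not depend on $N$, because $(h'_j)^2=e+e^*$ for the idempotent $e=\frac12((h_j')^2+h'_j)$.

The index is of interest only in case $\fo$. In case $\fsl$ there are no self-dual classes. In case $\fsp$ the index is zero, since a self-adjoint idempotent on the symplectic space $E_c$ has even rank.

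Since $\tr_cp_N=\tr_{-c}p_N$, for $R\subset S$ and a self-dual $S$-class $d$ we have
\begin{equation}\label{eq-add}
\ind_S(d)=\sum_{c\subset d}\ind_R(c),\qquad\quad \sum_c\ind_R(c)=\dim E'_0-\dim E_0 \pmod 2 .
\end{equation}
Both sums run over self-dual $R$-classes.

\subsection{Infinite products}
\begin{defn}
A \emph{chain} $R_\bullet$ is a sequence $R_0\supset R_1\supset\cdots$ of subsets of $\Delta$ such that every vector of $E$ is killed by some $R_n$. A $\fg$-module is \emph{$R_\bullet$-smooth} if the roots in $R_0$ act locally nilpotently and every vector is killed by some $R_n$. An \emph{$R_\bullet$-product} is a finite or infinite expression $\exp(y_1)\exp(y_2)\cdots$ with $y_k\in\fg^{\alpha_k}$ and $\alpha_k\in R_0$, such that for each $n$ we have $\alpha_k\in R_n$ for almost all $k$.
\end{defn}

On an $R_\bullet$-smooth module $M$, almost all factors of an $R_\bullet$-product fix any given vector. So the partial products converge to an injective operator $u_M$. In particular we get an isometry $u=u_E$, and
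$$u_M(xm)=u(x)\,u_M(m)\qquad(x\in\fg,\ m\in M).$$
The operators $u_M$ commute with homomorphisms of smooth modules. We call the product \emph{invertible} if $u(E)=E$.

\begin{lem}\label{lem-inv}
If the product is invertible, then $u_M$ maps every submodule of $M$ onto itself. In particular, $u_M$ is bijective.
\end{lem}
\begin{proof}
The vector $u_M(m)$ is obtained from $m$ by a finite product of exponentials, so it generates the same submodule as $m$. Since $u(\fg)=\fg$, we get $u_M(Um)=U\,u_M(m)=Um$.
\end{proof}

\begin{thm}\label{thm-prod}
Let $R_\bullet$ be a chain such that $\fk(R_0)$ contains all $h'_j$ and each $\fk(R_n)$ contains almost all $h'_j$. There is an invertible $R_\bullet$-product with $u(\fh)=\fh'$ if and only if $\ind_{R_n}=0$ for all $n$.

For such a product, define the bijection $\sigma:I'\to I$ by $uv_{\sigma(b)}\in\C v'_b$. Then for each $n$ and all large $N$,
\begin{equation}\label{eq-tr}
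\tr_cp_N=\#\{b\in I'\mid |b|\leq N,\ \sigma(b)\in c\}\quad\text{for every $R_n$-class }c.
\end{equation}
\end{thm}
\begin{proof}
Suppose that the product exists. Write $u=g\bar u$, where $g$ is a finite product and all factors of $\bar u$ lie in $G(R_n)$. Let $q$ be the diagonal projection onto $\spn\{v_{\sigma(b)}\mid|b|\leq N\}$, so that $p_N=uqu^{-1}$. For large $N$ the element $g$ commutes with $p_N$, and then $p_N=\bar uq\bar u^{-1}$. Here $\bar u$ may be replaced by a partial product which agrees with it on $qE$. So $\tr_cp_N=\tr_cq$, which is (\ref{eq-tr}). As $\sigma(-b)=-\sigma(b)$, the index vanishes.

Conversely, suppose that all indices vanish. Then $\dim E_0=\dim E_0'$ by (\ref{eq-add}). We construct integers $0=n_0<n_1<\cdots$, elements $g_s\in G(R_{n_{s-1}})$, and indices $i_1,i_2,\dots>0$. Writing $u_s=g_1\cdots g_s$ and $h^s_j=u_s^{-1}h'_ju_s$, we require:
\begin{itemize}
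\item[(a)] $h_j^s\in\fk(R_{n_s})$ for all $j$;
\item[(b)] $h_j^s=\pm h_{i_j}$ for $j\leq s$, and $g_s$ is the identity on $E_{i_j}$ for $j<s$.
\end{itemize}
This holds for $s=0$. Assume it for $s$. Choose $n=n_{s+1}>n_s$ such that $R_n$ kills $E_{i_1},\dots,E_{i_s}$. Choose $N>s$ such that for $j>N$ we have $h'_j\in\fk(R_n)$ and $u_s$ is the identity on $E'_j$.

The orthogonal projection onto
$$W=u_s^{-1}(E'_0\oplus E'_{s+1}\oplus\dots\oplus E'_N)$$
is $p=p_N-\sum_{j\leq s}h_{i_j}^2\in A(R_n)$. Since $\ind_{R_n}=0$, a self-dual $R_n$-class with odd $\tr_cp$ must contain $0$. By Lemma \ref{lem-split}, $\fk(R_n)$ contains a Cartan subalgebra $\ft$ of $\tg(W)$. By Lemma \ref{lem-conj} there is $g\in G(R_{n_s})$, equal to the identity on $W^\perp$, such that $g^{-1}h_j^sg\in\ft$ for $s<j\leq N$. Now $g^{-1}h_j^sg\in\fk(R_n)$ for \emph{all} $j$.

Apply Lemma \ref{lem-conj} again, to $R_n$ and a large space $E_{\leq r}$. We get $\bar g\in G(R_n)$ with $(g\bar g)^{-1}h^s_{s+1}(g\bar g)\in\tfh$. This operator has rank two and nonzero eigenvalues $\pm1$, so it equals $\pm h_{i_{s+1}}$ for some $i_{s+1}$. Then $g_{s+1}=g\bar g$ satisfies (a) and (b).

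Writing each $g_s$ as a product of root exponentials turns $g_1g_2\cdots$ into an $R_\bullet$-product. By (b), its limit satisfies $u(h_{i_j})=\pm h'_j$ for all $j$. Fix any $i>0$. For large $s$, the element $h_i$ is central in $\fk(R_{n_s})$, and $u=u_s$ on $E_i$. By (a), $h_i$ commutes with all $h^s_j$. So it lies in their span, and hence equals some $\pm h^s_j$. Thus $u(h_i)=\pm h'_j$, and $i=i_j$ because $u$ is injective.

It follows that $u$ maps $\bigoplus_{i>0}E_i$ onto $\bigoplus_{j>0}E'_j$. It therefore maps $E_0$ into $E'_0$, which has the same dimension. So the product is invertible, and $u(\fh)=\fh'$.
\end{proof}

\section{The isomorphism problem for weight $\fsl(\infty)$-, $\fo(\infty)$-, $\fsp(\infty)$-modules}

\subsection{Main results}
Let $\fh$ and $\fh'$ be splitting Cartan subalgebras. Let $\Sigma_n\subset\Delta$ be the set of roots $\alpha$ such that some $h'_j$ with $j>n$ has a nonzero component in $\fg^\alpha$. Put $\Sigma=\Sigma_0$. A vector $v_a$ is killed by almost all $h'_j$, and hence by their root components. So $\Sigma_\bullet$ is a chain as in Theorem \ref{thm-prod}.

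The sets $\Sigma\setminus\Sigma_n$ are finite and exhaust $\Sigma$. Thus a module is $\Sigma_\bullet$-smooth if and only if \emph{all roots in $\Sigma$ act locally nilpotently and each vector is killed by almost all roots in $\Sigma$}. We call such modules \emph{$\Sigma$-smooth}.

\begin{prop}\label{prop-smooth}
An $\fh$-weight module $M$ is an $\fh'$-weight module if and only if it is $\Sigma$-smooth.
\end{prop}
\begin{proof}
Put $\fh'_{>n}=\fg\cap\spn\{h'_j\mid j>n\}$. A given root occurs in only finitely many $h_j'$. So every root of $\Sigma_n$ occurs in some difference $h'_j-h'_k\in\fh'_{>n}$.

Let $M$ be an $\fh'$-weight module. Then $\fh'\subset\fg[M]$, so the roots in $\Sigma$ act locally nilpotently. Passing to a direct summand, we may assume that the $\fh'$-weights lie in one coset of the root lattice. Finitely many such weights agree on some $\fh'_{>n}$. So a given $\fh$-weight vector $m$ satisfies $\fh'_{>n}m\subset\C m$ for some $n$. Comparing $\fh$-weights, we see that $\Sigma_n$ kills $m$.

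Conversely, let $M$ be $\Sigma$-smooth. By Lemma \ref{lem-conj}, each element of $\fh'$ is $G(\Sigma)$-conjugate to an element of $\fh$, so it acts diagonalizably. An $\fh$-weight vector is an eigenvector of some $\fh'_{>n}$, which has finite codimension in $\fh'$. Hence it is a finite sum of $\fh'$-weight vectors.
\end{proof}

We will use the following condition on an $\fh$-weight module $M$. It is empty for $\fsl(\infty)$ and $\fsp(\infty)$.
\begin{itemize}
\item[(F)] If $\fg=\fo(\infty)$, then $M$ is generated by its finite-dimensional $\fh$-weight spaces.
\end{itemize}

\begin{thm}\label{thm-main}
Let $\fh$ and $\fh'$ have the same type. There is an automorphism $\varphi$ of $\fg$, induced by an isometry of $E$, such that $\varphi(\fh)=\fh'$ and the following holds. If $M$ is a weight module for both $\fh$ and $\fh'$ and satisfies {\rm(F)}, then there is a linear bijection $\Phi:M\to M$, natural in $M$, with
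$$\Phi(xm)=\varphi(x)\Phi(m)\qquad(x\in\fg,\ m\in M).$$
In particular, $M^\varphi\simeq M$, and $\Phi$ maps the $\fh$-weight space of weight $\lambda$ onto the $\fh'$-weight space of weight $\lambda\circ\varphi^{-1}$.
\end{thm}
\begin{proof}[Proof for $\fsl(\infty)$ and $\fsp(\infty)$]
All indices vanish, so Theorem \ref{thm-prod} gives an invertible $\Sigma_\bullet$-product with $u(\fh)=\fh'$. Let $\varphi$ be induced by $u$. By Proposition \ref{prop-smooth} and Lemma \ref{lem-inv}, we can take $\Phi=u_M$.
\end{proof}

\begin{thm}\label{thm-BD}
Let $\fg=\fo(\infty)$, and let $\fh$ and $\fh'$ have different types. An $\fh$-weight module with finite-dimensional weight spaces is an $\fh'$-weight module if and only if it is a direct sum of copies of $V$ and $\C$.
\end{thm}

Theorem \ref{thm-BD} and the remaining case of Theorem \ref{thm-main} are proved in the next subsection. Theorem \ref{thm-BD} and part (i) of the following corollary answer the question of \cite{GP}.

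\begin{cor}\label{cor-iso}
Let $M$ be an $\fh$-weight module satisfying {\rm(F)}.
\begin{itemize}
\item[(i)] Let $\fh'$ have the same type as $\fh$, and let $M'$ be an $\fh'$-weight module. Then $M\simeq M'$ if and only if $M$ is $\Sigma$-smooth and the $\fh$-weight modules $M$ and $(M')^\varphi$ are isomorphic.
\item[(ii)] If $\psi\in\Aut\fg$ and $M^\psi$ is an $\fh$-weight module, then $M^\psi\simeq M^{\psi_0}$ for an automorphism $\psi_0$ which normalizes $\fh$.
\end{itemize}
\end{cor}
\begin{proof}
In (i), either side implies that $M$ is a weight module for both Cartan subalgebras, and then $M\simeq M^\varphi$. In (ii), $M$ is a weight module for $\fh'=\psi(\fh)$, and we take $\psi_0=\varphi^{-1}\psi$.
\end{proof}

\subsection{The case of $\fo(\infty)$}
In this subsection $\fg=\fo(\infty)$. The next lemma is the reason why the index does not obstruct modules satisfying (F).

\begin{lem}\label{lem-merge}
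Let $M$ be an $\fh$-weight module, and let $R$ be a set of long roots which kills $M^\lambda$. Let $a,b\in I\setminus\{0\}$ lie in self-dual $R$-classes, with $a\neq\pm b$. Then $\varepsilon_a+\varepsilon_b$ kills $M^\lambda$.
\end{lem}
\begin{proof}
Let $c\ni a$ and $d\ni b$ be the two classes. They do not contain $0$, since $R$ has no short roots. If we write $2\varepsilon_a$ as a sum of roots from $R$, the negative of each summand lies in $\langle R\rangle$, and one summand has the form $\varepsilon_a-\varepsilon_{a'}$. So $c$ contains an index $a'\ne\pm a$, and similarly for $d$. The algebras $\fg(E_c)$ and $\fg(E_d)$ are thus generated by their root spaces, and they kill $M^\lambda$. We may assume that $c\neq d$ and $M=UM^\lambda\ne0$.

The algebra $\mathfrak s=\fg(E_c)\oplus\fg(E_d)$ acts integrably on $M$. We claim that $M^{\lambda+\nu}=0$ for all $\nu\neq0$ in the root lattice of $\mathfrak s$. Choose a finite-dimensional semisimple root subalgebra $\mathfrak s_0\subset\mathfrak s$ whose root lattice $Q_0$ contains $\nu$. Then $\bigoplus_{\nu'\in Q_0}M^{\lambda+\nu'}$ is a sum of simple finite-dimensional $\mathfrak s_0$-modules with weights in $Q_0$. Each of them has a vector of weight zero. This vector lies in $M^\lambda$, so the summand is trivial. The claim follows.

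In particular $M^{\lambda\pm2(\varepsilon_b-\varepsilon_{a'})}=0$, so the roots $\pm(\varepsilon_b-\varepsilon_{a'})$ act locally nilpotently on $M$. The corresponding reflection therefore preserves $\Supp M$. It sends $\lambda+\varepsilon_a+\varepsilon_b$ to $\lambda+\varepsilon_a+\varepsilon_{a'}$, which is not a weight by the claim.
\end{proof}

Choose $n_0$ such that $\Sigma_{n_0}$ kills $E_0$, and hence has no short roots. For $n\geq n_0$, an \emph{odd class of level $n$} is a self-dual $\Sigma_n$-class of index $1$. It does not contain $0$, because $\{0\}$ is a class of index $0$ when $0\in I$. By (\ref{eq-add}), an odd class contains odd classes of all higher levels.

\begin{proof}[Proof of Theorem \ref{thm-main} for $\fo(\infty)$]
Let $Z_n$ be the union of all odd classes of levels $\geq n$, and put
$$R_n=\Sigma_n\cup\{\varepsilon_a+\varepsilon_b\mid a,b\in Z_n,\ a\neq\pm b\}.$$
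If $\Sigma_n$ kills $E_i$, then $\pm i\notin Z_n$. So $R_\bullet$ is a chain. For $n\geq n_0$, all odd classes of level $n$ lie in one $R_n$-class. Their number is even, as the types agree. By (\ref{eq-add}), $\ind_{R_n}=0$ for $n\geq n_0$, and then for all $n$. Theorem \ref{thm-prod} gives an invertible $R_\bullet$-product with $u(\fh)=\fh'$.

It remains to show that $M$ is $R_\bullet$-smooth. By (F) we may assume that $M=UM^\lambda$ with $\dim M^\lambda<\infty$. Since $M$ is $\Sigma$-smooth, some $\Sigma_n$ with $n\geq n_0$ kills $M^\lambda$. By Lemma \ref{lem-merge}, $R_n$ kills $M^\lambda$. Each element of $U$ commutes with the root spaces of $R_{n'}$ for large $n'$, so each vector of $M$ is killed by some $R_{n'}$.

The roots in $\Sigma\cup R_n$ act locally nilpotently. Every element of $Z_0$ is $\Sigma$-equivalent to an element of $Z_n$, so $R_0\subset\langle\Sigma\cup R_n\rangle$. Since $\fg[M]$ is a subalgebra, the roots in $R_0$ act locally nilpotently.
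\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-BD}]
One direction is clear. Let $M$ be a weight module for both Cartan subalgebras, with finite-dimensional $\fh$-weight spaces. It suffices to show that $M$ is integrable with $\Supp M\subset\{0,\pm\varepsilon_i\}$. Indeed, integrable weight modules with finite-dimensional weight spaces are semisimple \cite[Theorem 3.7]{PS}, and a nontrivial simple summand then has highest weight $\varepsilon_1$. So we may assume that $M=UM^\lambda$.

By (\ref{eq-add}) there are odd classes $c_{n_0}\supset c_{n_0+1}\supset\cdots$ of all levels. Their intersection is empty, so they are infinite. Let $c=c_n$, where $\Sigma_n$ kills $M^\lambda$. Then $\fg(E_c)$ kills $M^\lambda$ and acts integrably on $M$. The coordinates $\mu_i$, $0<i\in c$, of any weight $\mu$ are integers, almost all zero.

Suppose that $\sum_{0<i\in c}|\mu_i|\geq2$ for some weight $\mu$. Moving along root strings, we may assume that these coordinates are $0$ or $\pm1$. Using the Weyl group of $\fg(E_c)$, we find $\nu\in\fh^*$, vanishing on almost all $h_i$ with $i\in c$, such that $\nu+\varepsilon_i+\varepsilon_j\in\Supp M$ for all large distinct $i,j\in c$. By $\fsl(2)$-theory, $\varepsilon_i+\varepsilon_j$ does not kill $M^\nu$. But some $\Sigma_{n'}$ kills the finite-dimensional space $M^\nu$, and we can take $i,j\in c_{n'}$. This is a contradiction.

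Hence $\sum_{0<i\in c}|\mu_i|\leq1$ for all weights. So the root vectors $v_a\dm v_b$ with $a\in c$ act nilpotently. They generate $\fg$, so $M$ is integrable. Invariance under the Weyl group of $\fg$ now gives $\Supp M\subset\{0,\pm\varepsilon_i\}$.
\end{proof}

\begin{examp}\label{ex-odd}
Condition (F) cannot be dropped, even for simple integrable modules. Let $(\gamma_k)_{k\in\Z}$ be an orthonormal basis of $E$. The Cartan subalgebras
$$\fh=\spn\{\gamma_{2k-1}\dm\gamma_{2k}\},\qquad\fh'=\spn\{\gamma_{2k}\dm\gamma_{2k+1}\}$$
both have type $D$. Let $M$ be the semi-infinite exterior power of $E$ containing $m=\gamma_0\wedge\gamma_{-1}\wedge\cdots$. It is a direct limit of the simple $\fo(2n+1)$-modules $\Lambda^n\C^{2n+1}$, so it is simple.

The vector $m$ is killed by $\fh$ and by $\gamma_{2k}\dm\gamma_{2k+1}$ for $k\ne0$, while $(\gamma_0\dm\gamma_1)^2m=-m$. So $M$ is a weight module for both Cartan subalgebras. Its $\fh$-weights have even coordinate sum, and its $\fh'$-weights have odd coordinate sum. In particular, $0$ is a weight for $\fh$ but not for $\fh'$. Hence no automorphism carrying $\fh$ to $\fh'$ preserves $M$.
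\end{examp}

\section{Isomorphisms of simple bounded weight modules}

Suppose that a module from one of the three families of Theorem \ref{thm-GP} is also an $\fh'$-weight module. By Theorems \ref{thm-main} and \ref{thm-BD}, it belongs to the same family for $\fh'$. The first family does not depend on the frame, so we consider the other two.

In cases $\fsl$ and $\fsp$, put
$$q_{ij}=(v_{-i},v'_j)(v'_{-j},v_i)\qquad(i,j>0).$$
This is the $i$-th diagonal entry of the projection $e'_j$ onto $\C v'_j$ along the other vectors of the second frame. In case $\fsp$ we may \emph{reorient} a frame, replacing $(v_i,v_{-i})$ by $(v_{-i},-v_i)$ for any set of indices $i$. This replaces the corresponding parameters $\mu_i$ by $-1-\mu_i$. So in case $\fsp$ we assume that no $\mu_i$ is a negative integer.

\begin{thm}\label{thm-iso-bdd}
\begin{itemize}
\item[(i)] $\Lambda(L)\simeq\Lambda(L')$ if and only if $L'\in G\cdot L$.
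\item[(ii)] The $\cD$-modules $Y(\mu)$ and $Y'(\mu')$ are isomorphic if and only if the following hold, in case $\fsp$ after a suitable reorientation of the second frame:
\begin{itemize}
\item[(a)] for each $\varepsilon_a+\varepsilon_b\in\Sigma$, one of $v_a,v_b$ is locally nilpotent on $Y(\mu)$, and $v_av_bx^\mu=0$ for almost all of these roots;
\item[(b)] $\sum_iq_{ij}=1$ for all $j$, and $\mu_i\sim\mu'_j$ whenever $q_{ij}\neq0$;
\item[(c)] almost all of the numbers $\delta_j=\mu'_j-\sum_i\mu_iq_{ij}$ vanish.
\end{itemize}
\item[(iii)] If $X(\mu)$ is nontrivial, then $X(\mu)\simeq X'(\mu')$ if and only if the conditions of {\rm(ii)} hold and $\sum_j\delta_j$ is zero (case $\fsl$) or even (case $\fsp$).
\end{itemize}
\end{thm}
\begin{proof}
(i) The ``if'' part follows from integrability. Conversely, identify the two modules. The types agree by Theorem \ref{thm-BD}. The line stabilized by $\fp_{L'}$ is the image under $\Phi$ of an $\fh$-weight line. So it is obtained from the line stabilized by $\fp_L$ by a finite product of root exponentials. The stabilizers of these lines are exactly $\fp_{L'}$ and $\fp_L$, which are therefore $G$-conjugate. Finally, $L$ is the only nonzero proper isotropic $\fp_L$-stable subspace of $V$.

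(ii), (iii) Condition (a) says that $X(\mu)$, or equivalently $Y(\mu)$, is $\Sigma$-smooth. It is necessary by Proposition \ref{prop-smooth}, so we assume it. Let $u$ and $\sigma$ be given by Theorem \ref{thm-prod} for the chain $\Sigma_\bullet$.

Let $a\neq b$ be $\Sigma$-equivalent. Then $v_av_{-b}$ and $v_{-a}v_b$ are locally nilpotent. Since $v_a$ and $v_{-a}$ are never both locally nilpotent, either $v_a,v_b$ or $v_{-a},v_{-b}$ are both locally nilpotent. Hence $a$ and $b$ have the same sign, and $\mu_{|a|}\sim\mu_{|b|}$.

The projection $e'_j$ is $G(\Sigma)$-conjugate to the matrix unit $e_{\sigma(j)\sigma(j)}$. So its only nonzero diagonal block belongs to the class of $\sigma(j)$, and this block has trace $1$. Therefore (b) says exactly that $\sigma(j)>0$ and $\mu'_j\sim\mu_{\sigma(j)}$ for all $j>0$. The condition $\sigma(j)>0$ is automatic in case $\fsl$, and in case $\fsp$ it holds for a unique reorientation. We assume it from now on.

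The operator $\Phi=u_{Y(\mu)}$ satisfies $\Phi(vm)=u(v)\Phi(m)$ for $v\in E$. So $x'_j\partial'_j$ acts on $\Phi(x^\mu)\in X(\mu)$ by $\mu_{\sigma(j)}$. Hence $Y(\mu)\simeq Y'(\mu\circ\sigma)$ and $X(\mu)\simeq X'(\mu\circ\sigma)$.

Choose $n$ such that $\Sigma_n$ kills $x^\mu$. Then $\mu$ is constant on each $\Sigma_n$-class of positive indices. Multiply (\ref{eq-tr}) by this constant and sum over these classes. We get
$$\sum_{j\leq N}\sum_i\mu_iq_{ij}=\sum_{j\leq N}\mu_{\sigma(j)}\qquad(N\gg0).$$
So the sequences $\delta_j$ and $\mu'_j-\mu_{\sigma(j)}$ have the same partial sums for large $N$. Both claims now follow from the isomorphism criteria for a single frame.
\end{proof}

\begin{examp}
If no $\mu_i$ is an integer, then $\fh$ is the only splitting Cartan subalgebra for which $X(\mu)$ is a weight module. For a subtler example in case $\fsp$, take $x'_i=x_i+\partial_i$ and $\partial_i'=\partial_i$, so that $\Sigma=\{-2\varepsilon_i\mid i>0\}$. Then $X(1,1,\dots)\simeq X'(1,1,\dots)$, but $X(2,2,\dots)\not\simeq X'(2,2,\dots)$. The last two modules have the same annihilator, and every element of $\fh$ and of $\fh'$ acts locally finitely on both.
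\end{examp}

\section{General facts on weight modules for arbitrary toral subalgebras}

Let $F$ be a space of countable dimension whose form has radical $K$, with $\dim F/K=\infty$. Let $M$ be a $\fg(F)$-module of countable dimension. A sequence $z_n\in F$ of homogeneous vectors of the same degree is \emph{null} if for every homogeneous $y\in F$ we have $(z_n,y)=0$ for almost all $n$, and $z_n\dm y\to0$ on $M$. A subspace $P\subset F$ is \emph{dense} if for every homogeneous $z\in F$ there is a null sequence with $z-z_n\in P$. In that case $P^\perp=K$.

\begin{lem}\label{lem-dense}
Let $P\supset K$ be dense. Suppose that there is $m_0\in M$ such that every $x\in\fg(F)$ which is nilpotent on $F$ and kills $m_0$ is locally nilpotent on $M$. (This is automatic if $M$ is simple.) Then there are a bijective isometry $u:F\to P$, equal to the identity on $K$, and a linear bijection $\Phi:M\to M$ with $\Phi(xm)=u(x)\Phi(m)$ for all $x\in\fg(F)$.
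\end{lem}
\begin{proof}
Let $W\subset P$ be finite dimensional and nondegenerate, let $S\subset M$ be a finite set containing $m_0$, and let $z\in F$ be homogeneous. We claim that some $x\in\fg(F)$, nilpotent on $F$, kills $W$ and $S$ and satisfies $\exp(x)z\in P$.

We may assume that $z\notin P$. Then $z\notin W+K=(P\cap W^\perp)^\perp$. The space $P\cap W^\perp$ is spanned by isotropic homogeneous vectors, so it contains such a vector $y$ with $(y,z)=1$. Take a null sequence with $z-z_n\in P$. Choose $n$ so large that $z_n$ is orthogonal to $W$, $y$, $z$, and that $x=-z_n\dm y$ kills $S$. Then $x^3=0$ on $F$, $xW=0$, and
$$\exp(x)z=z-z_n-\tfrac{\eta}{2}(z_n,z_n)y\in P .$$

Now choose homogeneous bases $(f_k)$ of $F$ and $(w_k)$ of $P$, and a basis $(m_k)$ of $M$. We define inductively $g_n=\exp x$ with $x$ as in the claim. Let $u_n$ and $\Phi_n$ be the actions of $g_n\cdots g_1$ on $F$ and on $M$. At step $n$ we take $z=u_{n-1}f_n$. We choose $W$ and $S$ so that $W+K$ contains $w_k$ and $u_kf_k$, and $S$ contains $m_k$ and $\Phi_km_k$, for all $k<n$.

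Then $u_nf_k=u_kf_k\in P$ and $\Phi_nm_k=\Phi_km_k$ for $n\geq k$. So $u_n\to u$ and $\Phi_n\to\Phi$, where $u$ and $\Phi$ are injective and satisfy the required identity. They map onto $P$ and $M$, because $u(u_k^{-1}w_k)=w_k$ and $\Phi(\Phi_k^{-1}m_k)=m_k$.
\end{proof}

Let $K$ be a space with zero form. Then $\fg(E\oplus K)=\fg\oplus(K\dm E)\oplus(K\dm K)$. The last summand is central, and
\begin{equation}\label{eq-heis}
[k\dm v,\,k'\dm w]=(v,w)\,k'\dm k .
\end{equation}
A linear map $\ell:E\to K$ defines an isometric embedding $v\mapsto v+\ell(v)$ of $E$ into $E\oplus K$. We write $N^\ell$ for the pullback to $\fg$ of a $\fg(E\oplus K)$-module $N$ along this embedding.

\begin{thm}\label{thm-red}
Let $\ft\subset\fg$ be toral, and let $M$ be a nontrivial simple $\ft$-weight module with finite-dimensional weight spaces. Then $M\simeq N^\ell$ for some $K$, some $\ell:E\to K$, and some simple $\fg(E\oplus K)$-module $N$ with the following properties. The graph of $\ell$ is dense. For some splitting Cartan subalgebra of $\fg$, the module $N$ is a weight module with finite-dimensional weight spaces, and it is bounded if $M$ is bounded.
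\end{thm}
\begin{proof}
\emph{Step 1: enlarging $\ft$.} For $x\in\ft$, the space $xE$ is finite dimensional, nondegenerate and $\ft$-stable. So $\ft E$ is a sum of finite-dimensional weight spaces $E^\chi$, $\chi\ne0$, and $E^\chi$ is dual to $E^{-\chi}$. Choose dual bases in these spaces, and add further vectors if there are only finitely many. We get vectors $v_{\pm1},v_{\pm2},\dots$ which satisfy the relations of a frame and such that $\ft\subset\spn\{h_i\}$. They need not span $E$.

Each element of $\fg\cap\spn\{h_i\}$ preserves the finite-dimensional $\ft$-weight spaces of $M$. It therefore has an eigenvector, and acts diagonalizably on $M$. So we may assume that $\ft=\fg\cap\spn\{h_i\}$.

Put $\ft_n=\fg\cap\spn\{h_1,\dots,h_n\}$. Let $e_a$ be the projection of $E$ onto $\C v_a$ with kernel $v_{-a}^\perp$. Put $\tau_n=1-\sum_{|a|\leq n}e_a$ and $S(v)=\{a\mid e_av\neq0\}$. In case $\fsl$ we let an element of $\tg$ act on $M$ through its projection to $\fg$ along $\C h_1$. Commutators will only be taken between elements of $\fg$.

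\emph{Step 2: for homogeneous $v,w\in E$, the set $S(v)\cap-S(w)$ is finite, and $e_av\dm w\to0$ as $|a|\to\infty$.}
First let $w=v_b$, and let $m\in M^\lambda$. For $|a|>|b|$ and large $n$, the element $e_av\dm v_b$ is a $\ft_n$-weight component of $v\dm v_b$. So the vectors $(e_av\dm v_b)m$ lie in the finite-dimensional space $U(\ft)(v\dm v_b)m$. Their weights are distinct, so almost all of them vanish.

Suppose that $S(v)\cap-S(w)$ is infinite. Fix $b,b'$ with $|b|\ne|b'|$, of the appropriate signs in case $\fsl$. For each $m$ there is a large $a$ in this set such that $v_a\dm v_b$ and $v_{-a}\dm v_{b'}$ kill $m$. Their commutator is $\pm v_b\dm v_{b'}$. So this element kills $M$, which is impossible as $\fg$ is simple.

It follows that each $x\in\fg$ kills almost all $e_av$, and then $e_av\dm xw=[x,e_av\dm w]$. Hence the vectors $w$ with $e_av\dm w\to0$ form a nonzero $\fg$-submodule of $V$ or of $V_*$. These modules are simple, which proves the claim.

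\emph{Step 3: the sequences $(\tau_nv,w)=(\tau_nv,\tau_nw)$ are eventually constant, and the operators $\tau_nv\dm w$ and $\tau_nv\dm\tau_nw$ converge on $M$.}
Only the last assertion does not follow at once from Step 2. For $n\geq2$, the component of $v\dm w$ of $\ft_n$-weight zero is
$$\tau_nv\dm\tau_nw+\sum_{|a|\leq n}e_av\dm e_{-a}w .$$
The sum is eventually constant by Step 2. Applied to $m\in M^\lambda$, the whole expression gives the sum of those weight components of $(v\dm w)m$ whose weights agree with $\lambda$ on $\ft_n$. This is eventually constant as well.

\emph{Step 4: adjoining the limits.} Let $F=E\oplus E^\infty$, where $E^\infty=\{w^\infty\mid w\in E\}$ is a copy of $E$. For $z=v+w^\infty$ put $z(n)=v+\tau_nw$. Define a form on $F$ by $(z,y)=\lim(z(n),y(n))$, and let $z\dm y$ act on $M$ as $\lim z(n)\dm y(n)$. Limits respect commutators, so $M$ becomes a simple $\fg(F)$-module. Let $K$ be the radical of $F$.

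The sequence $z_n=\tau_nw-w^\infty$ is null. Indeed, each $y\in F$ is orthogonal to almost all $z_n$. So, as in Step 2, the vectors $y$ with $z_n\dm y\to0$ form a $\fg(F)$-submodule. By definition it contains all vectors of $E$ of the relevant degree, and these generate the corresponding part of $F$.

Let $Z\subset F$ be the orthogonal complement of all the $v_a$. It contains $E^\infty$ and $K$. The sequences $z_n$ show that both $E$ and $P=\spn\{v_a\}\oplus Z$ are dense in $F$.

\emph{Step 5: conclusion.} Write $Z=Z'\oplus K$. Then $Z'$ is nondegenerate. The $v_a$ and a frame of $Z'$ together form a frame of $\bar E=\spn\{v_a\}\oplus Z'$. Its splitting Cartan subalgebra $\bar\fh\subset\fg(\bar E)$ contains $\ft$, so $\bar\fh$ has a joint eigenvector in $M$. By Lemma \ref{lem-dense}, $M$ is simple over $\fg(P)=\fg(\bar E\oplus K)$. Hence it is an $\bar\fh$-weight module, and each $\bar\fh$-weight space lies in a $\ft$-weight space.

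Apply Lemma \ref{lem-dense} to $E\oplus K$ and to $P$, and compose one pair of maps with the inverse of the other. We get a bijective isometry $u:E\oplus K\to\bar E\oplus K$, equal to the identity on $K$, and a bijection $\Phi$ with $\Phi(xm)=u(x)\Phi(m)$. For $v\in E$ write $u(v)=\bar u(v)+\ell(v)$, and identify $E$ with $\bar E$ by the bijective isometry $\bar u$. Let $N$ be $M$ regarded as a $\fg(\bar E\oplus K)$-module. Then $\Phi:M\to N^\ell$ is an isomorphism. The graph $u(E)$ is dense, because $E$ is dense in $E\oplus K$.
\end{proof}

\section{Classification of simple bounded modules for arbitrary toral subalgebras}

\subsection{A new family of multiplicity-free $\fsl(\infty)$- and $\fsp(\infty)$-modules}
Fix a frame. For any linear function $\ell$ on $E$, let $Y(\mu,\ell)$ be the twist of $Y(\mu)$ by the automorphism $v\mapsto v+\ell(v)$ of $\cD$. This is the usual displacement from the theory of coherent states.

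\begin{defn}
We call $\ell$ \emph{essential} for $\mu$ if $\ell(v_a)\neq0$ for infinitely many $a\in I(\mu)$. In case $\fsl$ we require infinitely many such $a$ of each sign.
\end{defn}

\begin{prop}\label{prop-new}
Let $\ell$ be essential for $\mu$. Then $Y(\mu,\ell)$ is a simple $\fg$-module. It is multiplicity free for some toral Cartan subalgebra, and it is not a weight module for any splitting Cartan subalgebra.
\end{prop}
\begin{proof}
Put $w_n=v_{a_n}/\ell(v_{a_n})$ for distinct $a_n\in I(\mu)$ with $\ell(v_{a_n})\ne0$. In case $\fsl$ we take one such sequence in $V$ and one in $V_*$. Then $w_n\to0$ on $Y(\mu)$, and $w_n\to1$ on $Y(\mu,\ell)$. So $w_n\dm v\to v$ on $Y(\mu,\ell)$. Hence every $\fg$-submodule is a $\cD$-submodule, and $Y(\mu,\ell)$ is simple.

Suppose that $Y(\mu,\ell)$ is an $\fh'$-weight module for some frame, and let $m$ have weight $\lambda$. The vector $(w_n\dm v'_b)m$ has components of weights $\lambda+\varepsilon'_a+\varepsilon'_b$, and each $a$ occurs for only finitely many $n$. Since this vector is eventually equal to $v_b'm$, we get $v'_bm=0$. So $v'_b$ acts by zero, which is absurd.

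Let $P$ be the span of the homogeneous vectors in $\ker\ell$. For the $\fg$-module $Y(\mu)$ the sequences $w_n$ are null, and $v-\ell(v)w_n\in P$. So $P$ is dense. Lemma \ref{lem-dense}, with $m_0=x^\mu$, gives $u:E\to P$ such that $Y(\mu)$ is multiplicity free for $\ft=u(\fh)$. Since $\ft\subset\fg(P)$, it acts in the same way on $Y(\mu,\ell)$.

An element $x\in\fg$ which commutes with $\ft$ preserves the lines $\C\,uv_a$. So it agrees on $P$ with an element of $u(\tfh)$. The difference has image in $P^\perp=0$. Thus $\ft$ is its own centralizer, and is a Cartan subalgebra.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm-class}
A nontrivial simple $\fg$-module is bounded for some toral subalgebra if and only if, for some frame, it is isomorphic to one of the following:
\begin{itemize}
\item[(i)] a module listed in Theorem \ref{thm-GP};
\item[(ii)] $Y(\mu,\ell)$ with $\ell$ essential for $\mu$, where $\fg=\fsl(\infty)$ or $\fsp(\infty)$.
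\end{itemize}
No module is of both kinds.
\end{thm}

The proof rests on the next lemma. Let $K_1=\C k$ in case $\fsp$, and $K_1=\C k^+\oplus\C k^-$ in case $\fsl$. Sending $k$ and $k^\pm$ to $1$, we extend $\omega$ to a homomorphism $\fg(E\oplus K_1)\to\cD$. Maps $E\to K_1$ correspond to linear functions on $E$, and $Y(\mu)^\ell=Y(\mu,\ell)$.

\begin{lem}\label{lem-jacobi}
Let $N$ be a simple $\fg(E\oplus K)$-module of countable dimension which is bounded for $\fh$. Suppose that $K\neq0$ and that $k\dm E$ acts nontrivially for every homogeneous $0\neq k\in K$. Then $\fg\neq\fo(\infty)$, and $K$ can be identified with $K_1$ so that $N\simeq Y(\mu)$ for some $\mu$.
\end{lem}
\begin{proof}
The central subspace $K\dm K$ acts by scalars. Let $k,k'\in K$ be nonzero, where $k'=k$ in cases $\fo$ and $\fsp$, and $k\in K^-$, $k'\in K^+$ in case $\fsl$. In Steps 1 and 2 we assume that $k\dm k'$ acts by zero, and derive a contradiction.

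\emph{Step 1: a nilpotency relation.} Let $y(v)$ be the operator $k\dm v$, except that $y(v)=k'\dm v$ for $v\in V_*$ in case $\fsl$. These operators commute by (\ref{eq-heis}). So $y$ extends to a $\fg$-equivariant homomorphism $S(E)\to\End N$, whose kernel $J$ is $G$-stable.

Write $y_a=y(v_a)$. The operators $T=y_1y_{-2}\,(v_2\dm v_{-1})$ and $Q=y_1y_{-1}$ preserve weight spaces, and
$$[T,Q]=y_1y_{-1}y_2y_{-2}$$
commutes with $Q$. Every positive power of $[T,Q]$ is therefore a commutator, and has trace zero on each weight space. So $[T,Q]$ is nilpotent on each weight space. Since $N$ is bounded, $J$ contains a power of $v_1v_{-1}v_2v_{-2}$.

Let $W=E_{\leq3}$. The zero set of $J\cap S(W)$ in $W^*$ lies in the union of four hyperplanes $v_a=0$. It is stable under the connected group with Lie algebra $\fg(W)$. Each orbit in it is irreducible, so lies in one of these hyperplanes. Hence every point of the zero set vanishes on $W$, or, in case $\fsl$, on $W^+$ or $W^-$.

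By the Nullstellensatz there is $r$ such that $y(v)^r=0$ for all $v\in W$. In case $\fsl$ we get instead $y(v)^ry(w)^r=0$ for $v\in W^+$, $w\in W^-$. The group $G$ moves any vector of $E$, respectively any pair in $V\times V_*$, into $W$. Let $\fa$ and $\fa'$ be the images of $k\dm E$ and $k'\dm E$ in $\End N$. Polarization gives $\fa^r=0$ in cases $\fo$ and $\fsp$, and $(\fa')^r\fa^r=0$ in case $\fsl$.

\emph{Step 2: cancellation.} Let $B\fa^r=0$, where $B=1$ or, in case $\fsl$, $B\in(\fa')^r$. We claim that $B=0$. If $k\dm K$ acts by zero, then $\fa N$ is a nonzero submodule. So $\fa^rN=N$ and $B=0$.

Otherwise some $k\dm k''$ acts by a nonzero scalar. By (\ref{eq-heis}), the operator $k''\dm v_{-a}$ has a nonzero scalar commutator with $k\dm v_a$. It commutes with $B$, since in case $\fsl$ the vectors $k''$ and $k'$ have the same degree. Commuting it $r$ times with $B(k\dm v_a)^r=0$ gives $B=0$.

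In case $\fsl$ we obtain $(\fa')^r=0$, and we repeat the argument with $k'$ in place of $k$ and $B=1$. In all cases we reach $1=0$. So $k\dm k'$ acts by a nonzero scalar.

\emph{Step 3: the space $K$.} In case $\fo$ we have $k\dm k=0$, so this case is excluded. In case $\fsp$, the quadratic form $k\mapsto k\dm k$ has no nonzero isotropic vector, so $\dim K=1$.

In case $\fsl$, suppose that $K^+=0$ or $K^-=0$. The weights of $N$ lie in one coset of $\bigoplus\Z\varepsilon_i$, so the sum of coordinates defines a $\Z$-grading of $N$. The algebra $\fg$ preserves it, and $K\dm E$ shifts it in one direction. By simplicity $N$ is concentrated in one degree. Then $K\dm E$ acts by zero, contrary to the hypothesis. So $K^+$ and $K^-$ are nonzero, and Step 2 forces both to be one dimensional.

After rescaling, $K=K_1$, and by (\ref{eq-heis}) the operators from $K\dm E$ define an action of $\cD$ on $N$.

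\emph{Step 4: the module $N$.} The operators $\rho(x)=x-\omega(x)$, $x\in\fg$, commute with $\cD$ and form a representation of $\fg$. Thus $N$ is a simple $\cD\otimes U$-module. The operators $x_i\partial_i$ preserve the weight spaces, so they have a nonzero joint eigenspace $N_0$, with eigenvalues $\mu_i$ say. Hence $N$ is graded by their joint eigenvalues, and $N_0$ is simple over the degree zero subalgebra $\C[x_i\partial_i]\otimes U$. So $N_0$ is a simple weight module for $\rho$.

A simple graded module is determined by any nonzero homogeneous component. The module $Y(\mu)\otimes N_0$ is simple and has the same component $N_0$. So $N\simeq Y(\mu)\otimes N_0$.

If $N_0$ has finitely many weights, then almost all roots kill it, and it is trivial. Otherwise take $r$ distinct weights $\nu_1,\dots,\nu_r$ of $N_0$. Each coordinate of the exponents in $Y(\mu)$ ranges over at least a half-line. So $\Supp Y(\mu)$ contains a translate of $\{-\nu_1,\dots,-\nu_r\}$, and $N$ has a weight of multiplicity at least $r$. As $r$ is arbitrary, this contradicts boundedness. Therefore $N_0=\C$.
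\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
By Proposition \ref{prop-new}, it remains to show that a nontrivial simple bounded module $M$ is in the list. Write $M\simeq N^\ell$ as in Theorem \ref{thm-red}. If $k\dm E$ acts by zero, so does $k\dm K$, by (\ref{eq-heis}). We divide $K$ by the span of all such homogeneous $k$. The graph of $\ell$ stays dense.

If now $K=0$, then $M$ is bounded for a splitting Cartan subalgebra, and Theorem \ref{thm-GP} applies. Otherwise Lemma \ref{lem-jacobi} gives $M\simeq Y(\mu,\ell)$, and we must show that $\ell$ is essential.

Apply density to $k$, or to each of $k^\pm$, and take $y\in K_1$ in the definition of a null sequence. We get vectors $w_n\in E$ such that $w_n+\ell(w_n)\to1$ on $Y(\mu)$, and each $v_a$ occurs in only finitely many $w_n$. For large $n$ we have $w_nx^\mu=(1-\ell(w_n))x^\mu$. Comparing weights, we see that $\ell(w_n)=1$ and $w_n\in E_{I(\mu)}$. Hence $\ell$ is essential.
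\end{proof}

The isomorphisms between modules of kind (i) were found in Section 5. To treat kind (ii), let $\Gamma=\{\pm1\}$ in case $\fsp$. In case $\fsl$, let $\Gamma$ be the group of operators acting by $t$ on $V$ and by $t^{-1}$ on $V_*$, where $t\in\C^\times$. Call a linear function $\kappa$ on $E$ \emph{removable} for $\mu$ if $v_{-a}$ is locally nilpotent on $Y(\mu)$ whenever $\kappa(v_a)\neq0$, and $-a\in I(\mu)$ for almost all such $a$.

\begin{thm}\label{thm-iso-new}
Let $Y(\mu,\ell)$ and $Y'(\mu',\ell')$ be defined by any two frames, with $\ell$ and $\ell'$ essential. They are isomorphic $\fg$-modules if and only if $\ell-\ell'\circ s$ is removable for $\mu$ for some $s\in\Gamma$, and the $\cD$-modules $Y(\mu)$ and $Y'(\mu')$ are isomorphic. The last condition is decided by Theorem \ref{thm-iso-bdd}{\rm(ii)}.
\end{thm}
\begin{proof}
We first show that $Y(\mu,\kappa)\simeq Y(\mu)$ over $\cD$ if and only if $\kappa$ is removable. If it is, then $T=\sum_i(\kappa(x_i)\partial_i-\kappa(\partial_i)x_i)$ is a sum of commuting locally nilpotent operators, almost all of which kill any given vector. Since $[T,v]=\kappa(v)$, the operator $\exp T$ gives the isomorphism.

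Conversely, suppose that $Y(\mu,\kappa)\simeq Y(\mu)$. Then the operators $T_i=(x_i+\kappa(x_i))(\partial_i+\kappa(\partial_i))$ are locally finite on $Y(\mu)$, and $x^\mu$ is an eigenvector of almost all of them. The two extreme weight components of $T_i^rx^\mu$ are $(\kappa(v_a)v_{-a})^rx^\mu$ with $a=\pm i$. They must vanish for large $r$, and for almost all $i$ they vanish already for $r=1$. So $\kappa$ is removable.

Now suppose that the two $\fg$-modules are isomorphic, and identify them. We get two actions $\pi,\pi'$ of $\cD$ which agree on $\omega(\fg)$. For $w_n$ as in the proof of Proposition \ref{prop-new} we have $\pi'(v)\pi'(w_n)\to\pi(v)$. Taking the commutator with $\pi'(z)$, where $(z,v)=1$, shows that $\pi'(w_n)$ converges. The limit commutes with $\pi'(\cD)$, so it is a scalar. Thus $\pi$ and $\pi'$ are proportional on $V$, and also on $V_*$ in case $\fsl$. The relations of $\cD$ then give $\pi=\pi'\circ s$ with $s\in\Gamma$.

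The modules $Y(\mu)$ and $Y'(\mu')$ are graded by total degree, so they are isomorphic to their twists by $\Gamma$. Also $\Gamma$ fixes $\omega(\fg)$ pointwise. Hence the two $\fg$-modules are isomorphic if and only if $Y(\mu,\kappa)\simeq Y'(\mu')$ over $\cD$ for some $\kappa=\ell-\ell'\circ s$.

If this holds, twisting by $-1$ gives $Y(\mu,\kappa)\simeq Y(\mu,-\kappa)$, that is, $Y(\mu,2\kappa)\simeq Y(\mu)$. So $\kappa$ is removable, and $Y(\mu)\simeq Y(\mu,\kappa)\simeq Y'(\mu')$. The converse follows from the first paragraph.
\end{proof}

The algebra $\cD$ is simple, so the annihilator of $Y(\mu,\ell)$ in $U$ is the kernel of $U\to\cD$. This is also the annihilator of $\C[x_1,x_2,\dots]$, denoted in \cite{GP} by $I(1,0,\emptyset,\emptyset)$ for $\fsl(\infty)$ and by $I_{\rm sw}$ for $\fsp(\infty)$. So the new modules give no new primitive ideals.

\subsection{A final remark}
Two cases are only partly covered by our results. For $\fo(\infty)$ without condition (F), the conclusion of Theorem \ref{thm-main} holds when all $\ind_{\Sigma_n}$ vanish, by the proof given for $\fsl(\infty)$. We do not describe the modules for which it fails otherwise. For nonsplitting Cartan subalgebras and finite but unbounded multiplicities, Theorem \ref{thm-red} reduces the study of simple modules to weight modules of the Lie algebras $\fg(E\oplus K)$. We classify the latter only in the bounded case.

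\end{document}
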